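\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Deformation rings over Brauer graph algebras]
{Universal deformation rings of modules over Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the universal deformation ring of every module with stable
endomorphism algebra $k$ over every symmetric special biserial
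$k$-algebra. For a string module, the ring is read off from the two ends
of the string and from at most two closed walks in the quiver. It need
not be Cohen--Macaulay. We also list all rings which arise from modules
with endomorphism algebra $k$ over tame algebras.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field and $A$ is a
finite-dimensional $k$-algebra. The lifts of an $A$-module $M$ to
complete local commutative $k$-algebras are controlled by a single such
algebra $R(A,M)$, the versal deformation ring of $M$. Bleher and
V\'elez-Marulanda \cite{BV} showed that this ring is universal if $A$ is
selfinjective and $\sEnd_A(M)=k$. Here $\sEnd_A(M)$ denotes the
endomorphism algebra in the stable module category.

This raises the problem of finding these rings for a given class of
algebras. Most of the work on it concerns symmetric special biserial
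algebras. These are the Brauer graph algebras, see \cite{Ro} and
\cite{Sch}, and they include the blocks of finite groups with cyclic
defect groups. So far the answer has been known for particular families
of Brauer graphs. We give it for all Brauer graphs, with arbitrary
multiplicities and in any characteristic.

The proof does not require a list of the modules with stable endomorphism
algebra $k$. Along the faces of the Brauer graph every module becomes a
complex, and for a string module the homology has dimension two. We show
that a lift is controlled by the differential which it induces on this
homology, and that the commutativity relations of $A$ impose at most one
equation on this differential. A grading by a groupoid then identifies
the equation.

\medskip

The statement needs some notation. We describe Brauer graph algebras as
in \cite{ES}. Let $Q$ be a finite connected quiver in which exactly two
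arrows start and exactly two arrows end at each vertex. An arrow $\alpha$
goes from $s(\alpha)$ to $t(\alpha)$, and $\alpha'$ is the other arrow
ending at $t(\alpha)$. Let $f$ be a permutation of the arrows with
$s(f\alpha)=t(\alpha)$, and put $g\alpha=f(\alpha')$. Thus $f\alpha$ and
$g\alpha$ are the two arrows starting at $t(\alpha)$. A {\it $g$-path} is
a path of the form $\alpha(g\alpha)\cdots(g^i\alpha)$. Let $n_\alpha$ be
the size of the $g$-orbit of $\alpha$, and choose {\it multiplicities}
$m_\alpha\geq1$ which are constant on $g$-orbits. Put
$L_\alpha=m_\alpha n_\alpha$, and let $p_\alpha$ be the $g$-path of length
$L_\alpha$ with first arrow $\alpha$. The associated {\it Brauer graph
algebra} is $kQ$ modulo the relations
\[
\alpha(f\alpha)=0,\qquad p_{f\alpha}=p_{g\alpha}
\qquad\text{for all arrows }\alpha.
\]
The case $L_\alpha=1$ is allowed. The $g$-orbits are the vertices of the
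Brauer graph, and the $f$-orbits are its faces.

An indecomposable non-projective module over this algebra is a band
module or a string module $M(C)$. If the string $C$ has positive length,
let $\sigma(C)$ be the unique arrow $\sigma$ such that the first letter
of $C$ is $g\sigma$ or $(\sigma')^{-1}$, and let
$\tau(C)=\sigma(C^{-1})$. So $C$ is a walk from $t(\sigma(C))$ to
$t(\tau(C))$. If $C$ has length $0$, then $\sigma(C)$ and $\tau(C)$ are
the two arrows ending at its vertex, and passing to $C^{-1}$ interchanges
them.

Let $\Pi$ be the path category of $Q$ modulo the relations
$p_\alpha=1_{s(\alpha)}$. It is a groupoid. Define the {\it degree} of a
walk additively by $\deg(\alpha^{\pm1})=\pm1/L_\alpha$. For a closed walk
$w$, let $a(w)$ be the positive integer $a$ such that
\[
\deg(w)=1/a\qquad\text{and}\qquad w^a=1\ \text{ in }\Pi,
\]
if there is one, and let $a(w)=\infty$ otherwise. Equality in $\Pi$ is
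easy to test, see Lemma \ref{normalform}. We agree that $x^\infty=0$.

\begin{Thm}\label{main}
Let $A$ be a Brauer graph algebra, and let $M$ be an indecomposable
$A$-module with $\sEnd_A(M)=k$. If $M$ is a band module, then
$R(A,M)\simeq k[[x]]$. If $M=M(C)$, then $\sigma=\sigma(C)$ and
$\tau=\tau(C)$ are different. After replacing $C$ by $C^{-1}$ if
necessary, we are in one of the following cases:
\begin{enumerate}
\item[(1)] $f\sigma,f\tau\notin\{\sigma,\tau\}$, and $R(A,M)\simeq k$;
\item[(2)] $f\tau=\tau$, $f\sigma\neq\sigma$, and
$R(A,M)\simeq k[[x]]/(x^2)$;
\item[(3)] $f\tau=\tau$, $f\sigma=\sigma$, and
$R(A,M)\simeq k[[x,y]]/(x^2,y^2)$;
\item[(4)] $f\tau=\sigma$, $f\sigma\neq\tau$, and
$R(A,M)\simeq k[[x]]/(x^{a(C\sigma)})$;
\item[(5)] $f\tau=\sigma$, $f\sigma=\tau$, and
$R(A,M)\simeq k[[x,y]]/(xy,\,x^{a(C\sigma)}+y^{a(C^{-1}\tau)})$.
\end{enumerate}
\end{Thm}

Projective summands do not change the deformation ring
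\cite[Theorem 2.6]{BV}, so this covers all modules with stable
endomorphism algebra $k$. The possible exponents can be seen in the
Brauer graph.

\begin{Cor}\label{maincor}
In cases {\rm(4)} and {\rm(5)}, each exponent is $1$, $\infty$ or one of
the multiplicities $m_\alpha$. In particular, if all $f$-orbits have at
least three elements, then $R(A,M)$ is isomorphic to $k$, to $k[[x]]$ or
to some $k[[x]]/(x^{m_\alpha})$.
\end{Cor}

For arbitrary tame algebras we have no such formula, but we can still say
which rings occur.

\begin{Thm}\label{tame}
Let $A$ be a tame algebra, and let $M$ be an $A$-module. Assume that
$\End_A(M)=k$, or that $\sEnd_A(M)=k$ and $\Ext^1_A(M,A)=0$. Then
$R(A,M)$ is isomorphic to one of
\[
k[[x,y]]/(xy,x^a,y^b),\quad k[[x,y]]/(xy,x^a+y^b),\quad
k[[x,y]]/(x^2,y^2),
\]
where $1\leq a,b\leq\infty$. Each of these rings occurs for some tame
algebra and some module with endomorphism algebra $k$.
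\end{Thm}

The first calculations of this kind were made for blocks, by Bleher and
Chinburg \cite{BC} for cyclic defect groups and by Bleher \cite{B} for
dihedral ones. These papers work over the Witt vectors, and the rings
considered here are the reductions of theirs modulo $p$. Later, Bleher
and Talbott \cite{BT} treated the algebras of dihedral type of polynomial
growth, Bleher and Wackwitz \cite{BW} the selfinjective Nakayama
algebras, and Meyer, Soto and Wackwitz \cite{MSW} the generalized Brauer
tree algebras of polynomial growth. Further special biserial families are
studied in \cite{V} and \cite{CGRV}.

Section \ref{basics} collects what we need about deformations, strings
and the groupoid $\Pi$. The three results above are proved in Section
\ref{proofs}, and Section \ref{examples} contains examples.

Modules are finite-dimensional right modules unless stated otherwise.
Paths are read from left to right. Linear maps between the spaces of a
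representation act on the right and are composed in the same order.

\section{Known facts on deformations and strings}\label{basics}

A {\it coefficient ring} is a complete local commutative noetherian
$k$-algebra $R$ with residue field $k$. Its maximal ideal is denoted by
$\m$. A {\it lift} of $M$ over $R$ is an $A\otimes R$-module $U$, free
over $R$, together with an isomorphism $U/\m U\simeq M$. We use the
following results from \cite[Section 2]{BV}. There is a lift over
$R(A,M)$ from which every lift over any $R$ is obtained, up to
isomorphism, by a homomorphism $R(A,M)\to R$. For the dual numbers
$R=k[\varepsilon]$ this homomorphism is unique, so the tangent space of
$R(A,M)$ is $\Ext^1_A(M,M)$. If $A$ is symmetric and $\sEnd_A(M)=k$, then
it is always unique, and $R(A,M)\simeq R(A,\Omega M)$.

Now let $A$ be a Brauer graph algebra. For a vertex $v$, the module
$e_vA$ has a basis consisting of $e_v$, the $g$-paths starting at $v$
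which are shorter than the corresponding $p_\alpha$, and the socle
element $p_\alpha$ with $s(\alpha)=v$. For a module $X$ we write
$X_v=Xe_v$, and $X_q$ is the linear map given by a path $q$. After
choosing bases, a lift of $M$ over $R$ is a family
$U_\alpha\in\Hom_k(M_{s(\alpha)},M_{t(\alpha)})\otimes R$ which reduces to
the $M_\alpha$ and satisfies the relations of $A$.

The indecomposable non-projective modules are modules over the string
algebra $A/\operatorname{soc}(A)$. They are classified in \cite{BR}. A
{\it string} is a reduced walk $C=c_1\cdots c_n$ such that neither $C$
nor $C^{-1}$ contains a path $\alpha(f\alpha)$ or $p_\alpha$. The module
$M(C)$ has a basis $z_0,\dots,z_n$, with $z_{i-1}\alpha=z_i$ if
$c_i=\alpha$ and $z_i\alpha=z_{i-1}$ if $c_i=\alpha^{-1}$. All other
products of basis vectors with arrows are $0$. We name the two arrows
ending at the vertex of $z_i$ as $\lambda_i$ and $\rho_i$, in such a way
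that
\[
(\rho_{i-1},\lambda_i)=
\begin{cases}
(f^{-1}\alpha,\alpha)&\text{if }c_i=\alpha,\\
(\alpha,f^{-1}\alpha)&\text{if }c_i=\alpha^{-1}.
\end{cases}
\]
Then $\lambda_0=\sigma(C)$ and $\rho_n=\tau(C)$.

Each band gives an exact functor from $k[\xi,\xi^{-1}]$-modules to
$A$-modules. The band modules are the images of the modules
$k[\xi]/(\xi-\lambda)^r$ with $\lambda\neq0$. They are indecomposable and
are fixed by the Auslander--Reiten translation.

We shall need the following sequence, see
\cite[proof of Lemma 3.5]{SZ}.

\begin{Lem}\label{overlap}
Assume that $D_iEF_j$ is a string for all $i,j\in\{1,2\}$. Assume further
that $D_1$ does not end and $F_2$ does not begin with an arrow, and that
$D_2$ does not end and $F_1$ does not begin with an inverse arrow. Then
there is an exact sequence
\[
0\to M(D_1EF_1)\to M(D_1EF_2)\oplus M(D_2EF_1)\to M(D_2EF_2)\to0 .
\]
\end{Lem}

For a module $X$ put $K(X)=\bigoplus_\beta K_\beta$, where $\beta$ runs
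through the arrows and $K_\beta$ is a copy of $X_{t(\beta)}$. The maps
$X_\alpha:K_{f^{-1}\alpha}\to K_\alpha$ form a differential $\delta$ on
$K(X)$. Its homology is
\[
H(X)=\bigoplus_\beta H_\beta(X),\qquad
H_\beta(X)=\Ker X_{f\beta}/\Ima X_\beta .
\]

\begin{Lem}\label{homology}
If $X$ is projective or a band module, then $H(X)=0$. The complex
$K(M(C))$ is the direct sum of an exact complex and of the span of the
two cycles $z_0\in K_{\sigma(C)}$ and $z_n\in K_{\tau(C)}$.
\end{Lem}

\begin{proof}
Consider the basis vectors of $e_vAe_{t(\beta)}$. Those which are given
by a path with last arrow $\beta$ are boundaries in $K_\beta$. The others
are sent by $f\beta$ to pairwise different basis vectors. Hence
$H(e_vA)=0$. For $M(C)$, the letter $c_i$ gives an isomorphism between
the spans of $z_{i-1}\in K_{\rho_{i-1}}$ and $z_i\in K_{\lambda_i}$, in one
direction or the other. Only the two stated vectors remain. For a band
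module the same argument leaves nothing.
\end{proof}

Let $M$ be a string module, and put $\cE=\bigoplus_v\End_k(M_v)$. Define
$T:\cE\to\cE$ by
\[
T(b)_v=\sum M_q\,b_{t(q)}\,M_{q^*}.
\]
The sum is taken over all factorizations $p_\alpha=qq^*$ with
$s(\alpha)=v$ into two paths of positive length. This is Higman's trace
map for the symmetric algebra $A$.

\begin{Lem}\label{higman}
The image of $T$ consists of the endomorphisms of $M$ which factor
through a projective module. For the bilinear form
$\sum_v\tr(b_vc_v)$ on $\cE$ we have $\Ima T=(\Ker T)^\perp$.
\end{Lem}

\begin{proof}
The basis of $A$ described above is self-dual: $q$ is dual to $q^*$, and
$e_v$ is dual to the socle element at $v$. Thus the homomorphisms
$M\to e_wA$ are the maps $z\mapsto\sum_q\theta(zq)q^*$, where $\theta$ is
a linear form on $M_w$ and $q$ runs through the basis of $Ae_w$. Compose
with the homomorphism $e_wA\to M$ given by $z'\in M_w$. Since the socle
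of $A$ annihilates $M$, the result is $T(b)$, where $b\in\End_k(M_w)$ is
the map $z\mapsto\theta(z)z'$. Such maps $b$ span $\cE$, which proves the
first claim. If $qq^*$ is one of the paths $p_\alpha$, then so is $q^*q$.
Hence $T$ is self-adjoint, and the second claim follows.
\end{proof}

Call a path {\it reduced} if it contains no $p_\alpha$. Its maximal
$g$-subpaths are its {\it pieces}. For a string $C$, let $r(C)$ be the
path obtained by replacing each maximal inverse subword $q^{-1}$ of $C$
by $q^*$.

\begin{Lem}\label{normalform}
Every morphism in $\Pi$ is represented by a unique reduced path. For a
string $C$ this path is $r(C)$, and its pieces correspond to the maximal
direct and inverse subwords of $C$. A string $C$ is determined by
$\sigma(C)$ and its class in $\Pi$.
\end{Lem}

\begin{proof}
Two overlapping subpaths of the form $p_\alpha$ lie in a common $g$-path,
and deleting either of them gives the same result. So the first claim
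follows from the diamond lemma. Wherever $C$ changes direction, an arrow
$\alpha$ in $r(C)$ is followed by $f\alpha$. This gives the second claim.
To recover $C$ from $r(C)$ it remains to know whether the first piece is
direct. This is the case if and only if $r(C)$ begins with $g\sigma(C)$.
\end{proof}

Finally, let $\Gamma=\Pi\times\mathbb{Q}$. For a walk $w$, let
$[w]\in\Gamma$ be the pair formed by its class in $\Pi$ and its degree. We
write $\omega$ for any of the elements $[p_\alpha]=(1_{s(\alpha)},1)$.
They commute with all morphisms, and $A$ is graded by $\Gamma$. For a
closed walk $w$ and $j\geq1$ we have $[w]^j=\omega$ if and only if
$j=a(w)$.

\section{Proof of the main results}\label{proofs}

Until the proof of Theorem \ref{main}, let $A$ be a Brauer graph algebra,
and let $M=M(C)$ with $C=c_1\cdots c_n$ and $\sEnd_A(M)=k$. Put
$\sigma=\sigma(C)$, $\tau=\tau(C)$ and $K=K(M)$. By Lemma \ref{higman},
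\begin{equation}\label{split}
\End_A(M)=k\cdot1\oplus\Ima T .
\end{equation}
By Lemma \ref{homology}, the elements of $\Ima T$ act as $0$ on $H(M)$.

\begin{Lem}\label{ends}
We have $\sigma\neq\tau$.
\end{Lem}

\begin{proof}
Suppose that $\sigma=\tau$. Then $n\geq1$ and $C\neq C^{-1}$. Let $l$ be
the length of the longest common initial subword of $C$ and $C^{-1}$. In
both strings the next letter is $f\rho_l$ or $\rho_l^{-1}$. Interchanging
the strings if necessary, we may assume that it is direct in $C$ and
inverse in $C^{-1}$. There is then an endomorphism of $M$ which sends
$z_i$ to $z_{n-i}$ for $i\leq l$ and to $0$ for $i>l$. It does not act as
a scalar on $H(M)$, contrary to (\ref{split}).
\end{proof}

Since $f$ is a permutation, it follows that the conditions in
(1)--(5) of Theorem \ref{main} are exhaustive. We assume that one of them
holds for $C$.

Let $\cF=\bigoplus_\beta\End_k(K_\beta)$. We identify $\cE$ with the
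subspace of those $c\in\cF$ which satisfy $c_\beta=c_{\beta'}$ for all
$\beta$. Define $\iota\in\cF$ by $z_i\iota_{\rho_i}=z_i$ and
$z_i\iota_{\lambda_i}=-z_i$. Then
\begin{equation}\label{signs}
\iota^2=1,\qquad \iota_{\beta'}=-\iota_\beta,\qquad
\iota\delta=-\delta\iota,\qquad
\iota_{g^{-1}\alpha}M_\alpha=M_\alpha\iota_\alpha .
\end{equation}
The last identity follows from the two before it, because
$g^{-1}\alpha=(f^{-1}\alpha)'$. The formula
\[
(\partial c)_{t(\beta)}=(c_{\beta'}-c_\beta)\iota_\beta
\]
defines a surjective linear map $\partial:\cF\to\cE$ with kernel $\cE$.

Let $\pi$ be the projection of $K$ onto the span of the two cycles in
Lemma \ref{homology}. A {\it frame} over a coefficient ring $R$ is a pair
$(u,d)$ with $u\in1+\cF\otimes\m$ and $d\in\End_k(K)\otimes\m$, such that
$d$ maps $K_\beta\otimes R$ to $K_{f\beta}\otimes R$ for all $\beta$, and
$d=\pi d\pi$ and $d^2=0$. Let $U_\alpha$ be the component
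$K_{f^{-1}\alpha}\otimes R\to K_\alpha\otimes R$ of
\[
U(u,d)=u(\delta+d)u^{-1}.
\]
Then $U_\alpha U_{f\alpha}=0$. The {\it defect}
$\Delta(u,d)\in\cE\otimes\m$ is given by
\[
\Delta(u,d)_{t(\beta)}=(U_{p_{g\beta}}-U_{p_{f\beta}})\,\iota_\beta .
\]
The right hand side does not change if $\beta$ is replaced by $\beta'$.
The family $U(u,d)$ is a lift of $M$ if and only if the defect vanishes.

\begin{Lem}\label{frames}
Every lift of $M$ over an artinian coefficient ring $R$ has the form
$U(u,d)$. If a frame for its reduction modulo a proper ideal is given,
then $(u,d)$ can be chosen to reduce to this frame.
\end{Lem}

\begin{proof}
By induction it is enough to treat an ideal $(\varepsilon)$ with
$\varepsilon\m=0$. Let $U$ be the lift, viewed as a differential on
$K\otimes R$. Choose preimages $u$ and $d=\pi d\pi$ of the given data, and
write $u^{-1}Uu=\delta+d+\varepsilon e$. Squaring gives
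$d^2+\varepsilon(\delta e+e\delta)=0$. Multiplying by $\pi$ on both sides
we get $d^2=0$, and then $\delta e+e\delta=0$. Choose $h$, mapping each
$K_{f\beta}$ to $K_\beta$, with $\delta h+h\delta=1-\pi$. Then
$c=\pi eh-he$ lies in $\cF$ and satisfies
$e-\pi e\pi=c\delta-\delta c$. So
$(u(1+\varepsilon c),\,d+\varepsilon\pi e\pi)$ is the required frame.
\end{proof}

\begin{Lem}\label{defect}
Let $(u,d)$ be a frame over $R$, and let $I\subseteq\m$ be an ideal.
\begin{enumerate}
\item[(a)] If $c\in\cF\otimes I$, then
$\Delta(u+c,d)\equiv\Delta(u,d)+T(\partial c)$ modulo $\m I$.
\item[(b)] If $\Delta(u,d)\in\cE\otimes I$, then its residue class lies
in $\End_A(M)\otimes I/\m I$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Modulo $\m I$, the map $U_\alpha$ changes by
$c_{f^{-1}\alpha}M_\alpha-M_\alpha c_\alpha$. Write
$p_{g\beta}=\alpha_1\cdots\alpha_L$, so that $\alpha_L=\beta$ and
$f^{-1}\alpha_{i+1}=\alpha_i'$. As $M_{p_{g\beta}}=0$, the map
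$U_{p_{g\beta}}$ changes by
\[
\sum_{i=1}^{L-1}M_{\alpha_1\cdots\alpha_i}
(c_{\alpha_i'}-c_{\alpha_i})M_{\alpha_{i+1}\cdots\alpha_L}
=\sum_{p_{g\beta}=qq^*}M_q(\partial c)_{t(q)}M_{q^*}\,\iota_\beta .
\]
Here we used (\ref{signs}). The same holds for $p_{f\beta}=p_{g\beta'}$,
with $\iota_{\beta'}=-\iota_\beta$ in place of $\iota_\beta$. Subtracting
gives the claim.

(b) Put $D_\beta=U_{p_{g\beta}}-U_{p_{f\beta}}$. The relations
$U_\gamma U_{f\gamma}=0$ and the equality of paths
$p_\alpha\alpha=\alpha p_{g\alpha}$ give
\[
D_{g^{-1}\alpha}U_\alpha=U_{p_\alpha}U_\alpha
=U_\alpha U_{p_{g\alpha}}=U_\alpha D_\alpha .
\]
Hence $D_{g^{-1}\alpha}M_\alpha\equiv M_\alpha D_\alpha$ modulo $\m I$. By
(\ref{signs}), this says that $\Delta(u,d)$ commutes with all $M_\alpha$
modulo $\m I$.
\end{proof}

The next lemma shows that first order deformations of $M$ are detected
by $H$.

\begin{Lem}\label{tangent}
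Let $U(u,d)$ be a lift of $M$ over $k[\varepsilon]$. It is trivial if and
only if $d=0$. Equivalently, an exact sequence $0\to M\to X\to M\to0$
splits if and only if $\dim H(X)=4$.
\end{Lem}

\begin{proof}
The homology of $U(u,d)$ is that of $d$ on $H(M)\otimes k[\varepsilon]$.
It has dimension $4$ if and only if $d=0$. So the two statements are
equivalent, and a trivial lift has $d=0$.

Conversely, let $d=0$ and $u=1+\varepsilon c$. Then $T(\partial c)=0$ by
Lemma \ref{defect}(a). Let $Z\subseteq\cF$ be the space of elements which
commute with $\delta$. We claim that
\begin{equation}\label{kernel}
\Ker T\subseteq\partial Z .
\end{equation}
Given this, we may subtract an element of $Z$ from $c$, which does not
change $U(u,0)$, and assume $\partial c=0$. Then $c\in\cE$, and $u$ is an
isomorphism with the trivial lift.

By Lemma \ref{higman}, (\ref{kernel}) is equivalent to
$(\partial Z)^\perp\subseteq\Ima T$. So let $\varphi\in\cE$ be orthogonal
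to $\partial Z$. For $b\in\cF$ we have
\[
\sum_v\tr\big((\partial b)_v\varphi_v\big)
=-\sum_\beta\tr(b_\beta\iota_\beta\varphi_{t(\beta)}).
\]
Thus $\iota\varphi$ is orthogonal to $Z$ for the trace form on $\cF$. Now
$Z$ is the kernel of $b\mapsto b\delta-\delta b$, so its orthogonal space
is the image of the transposed map. This means that
$\iota\varphi=\delta h-h\delta$ for some $h\in\End_k(K)$. Consequently
$\iota\varphi$ anticommutes with $\delta$ and maps cycles to boundaries.
By (\ref{signs}), $\varphi$ commutes with $\delta$ and maps cycles to
boundaries. So $\varphi$ is an endomorphism of $M$ which acts as $0$ on
$H(M)\neq0$. By (\ref{split}) it lies in $\Ima T$.
\end{proof}

The matrix $d$ of a frame has at most two non-zero entries. There is an
entry $x$ in the row of $z_n\in K_\tau$ if $f\tau\in\{\sigma,\tau\}$, and
an entry $y$ in the row of $z_0\in K_\sigma$ if
$f\sigma\in\{\sigma,\tau\}$. The possible matrices $d$ over $R$ therefore
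correspond to the homomorphisms $R_0\to R$, where $R_0$ is given by the
following table. The table also assigns to each variable an element of
the vertex group $G$ of $\Gamma$ at the starting point of $C$.
\[
\begin{array}{c|c|c|c}
\text{case}&R_0&\gamma_x&\gamma_y\\ \hline
(1)&k&&\\
(2)&k[[x]]/(x^2)&[C\tau C^{-1}]&\\
(3)&k[[x,y]]/(x^2,y^2)&[C\tau C^{-1}]&[\sigma]\\
(4)&k[[x]]&[C\sigma]&\\
(5)&k[[x,y]]/(xy)&[C\sigma]&[\tau C^{-1}]
\end{array}
\]
A {\it weight} of a non-zero monomial $x^iy^j$ of $R_0$ is a product, in
any order, of $i$ factors $\gamma_x$ and $j$ factors $\gamma_y$.

Put $w_i=[c_1\cdots c_i]$. Let $w:v\to v'$ be a morphism in $\Gamma$. We
say that $X\in\Hom_k(M_v,M_{v'})\otimes R_0$ has {\it type} $w$ if the
following holds for all $i,j$: every monomial occurring in the
coefficient of $z_j$ in $z_iX$ has $w_iww_j^{-1}$ as a weight. Types are
multiplicative. The map $M_\alpha$ has type $[\alpha]$. By the choice of
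$\gamma_x$ and $\gamma_y$, so does the component with target $K_\alpha$ of
the universal matrix $d_0$ over $R_0$.

We now solve as many of the equations $\Delta=0$ as possible, in the
manner of Kuranishi.

\begin{Prop}\label{equation}
There are a frame $(u,d_0)$ over $R_0$ and an element $W\in\m$ such that
\[
\Delta(u,d_0)\equiv W\cdot1\quad\text{modulo }\m W .
\]
All $u_\beta$ have type $1$, and every monomial occurring in $W$ has
$\omega$ as a weight.
\end{Prop}

\begin{proof}
Grade $\cE$ by $G$, placing the matrix unit $z_i\mapsto z_j$ in degree
$w_iw_j^{-1}$. If $z_iq=z_{i'}$ and $z_{j'}q^*=z_j$, then
$w_{i'}w_{j'}^{-1}=\omega w_iw_j^{-1}$. Thus $T$ is homogeneous of degree
$\omega^{-1}$. By (\ref{split}) there is a graded complement $N$ of
$\Ima T$ in $\cE$ with $1\in N$. Choose also a graded complement $N'$ of
$\Ker T$. Let $S:\cE\to\cE$ be zero on $N$ and inverse to
$T:N'\to\Ima T$ on $\Ima T$. Then $STS=S$ and $\Ker S=N$. Moreover, $S$
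sends elements of $\cE\otimes R_0$ of type $\omega$ to elements of type
$1$.

For each vertex $v$ fix an arrow $\beta$ ending at $v$. For
$b\in\cE\otimes\m$ put $u(b)_\beta=1$ and
$u(b)_{\beta'}=1+b_v\iota_\beta$, so that $\partial u(b)=b$. Define
\[
b_0=0,\qquad b_{l+1}=b_l-S\big(\Delta(u(b_l),d_0)\big).
\]
By Lemma \ref{defect}(a) and $STS=S$, induction shows that
$S(\Delta(u(b_l),d_0))$ lies in $\cE\otimes\m^{l+1}$. If $b_l$ has type
$1$, then the maps $U_\alpha$ have type $[\alpha]$ and the defect has type
$\omega$. So $b_{l+1}$ has type $1$ as well. Let $b$ be the limit of the
$b_l$, and put $u=u(b)$. Then $\Delta=\Delta(u,d_0)$ has type $\omega$ and
lies in $N\otimes\m$.

Let $J$ be the ideal generated by the entries of $\Delta$, and let $W$ be
the coefficient of $z_0$ in $z_0\Delta$. By (\ref{split}) we have
$N\cap\End_A(M)=k\cdot1$. So Lemma \ref{defect}(b) gives
$\Delta\equiv W\cdot1$ modulo $\m J$, and $J=(W)$ by Nakayama's lemma. The
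claim on weights holds because $\Delta$ has type $\omega$.
\end{proof}

\begin{Prop}\label{ring}
We have $R(A,M)\simeq R_0/(W)$.
\end{Prop}

\begin{proof}
Put $R=R(A,M)$ and $R_1=R_0/(W)$. Then $U=U(u,d_0)$ is a lift over $R_1$,
and it is induced by some $\psi:R\to R_1$. By Lemma \ref{tangent}, $\psi$
is injective on tangent spaces. Hence it is surjective.

Suppose that $I=\Ker\psi$ is not zero. Choose $l$ with
$I\not\subseteq\m I+\m^l$, and choose an ideal $I'\supseteq\m I+\m^l$ of
codimension $1$ in $I+\m^l$. Put $R'=R/I'$. The kernel of
$R'\to R_1/\m^l$ is spanned by a non-zero element $\varepsilon$ with
$\varepsilon\m=0$. By Lemma \ref{frames}, the universal lift, taken over
$R'$, has a frame $(u',d')$ which reduces to $(u,d_0)$ over $R_1/\m^l$.
Let $\phi:R_0\to R'$ correspond to $d'$. Again by Lemma \ref{tangent},
$\phi$ is injective on tangent spaces, and so it is surjective.

We have $\phi(W)\in(\varepsilon)$ and $u'=\phi(u)+\varepsilon c$ for some
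$c\in\cF$. Lemma \ref{defect}(a) and Proposition \ref{equation} give
\[
0=\Delta(u',d')=\phi(W)\cdot1+\varepsilon T(\partial c).
\]
Since $1\notin\Ima T$, we get $\phi(W)=0$. Thus $R'$ is a quotient of
$R_1/\m^l$, which is impossible for dimension reasons.
\end{proof}

\begin{Lem}\label{occurs}
Assume that $f\tau=\sigma$ and that $a=a(C\sigma)$ is finite. Then $x^a$
occurs in $W$.
\end{Lem}

\begin{proof}
No other power of $x$ has weight $\omega$. So if the lemma fails, then $W$
maps to $0$ in $k[x]/(x^{a+1})$, where $y$ is sent to $0$ in case (5).
Over this ring $U(u,d_0)$ is an $A$-module $X$ with $k$-basis $z_ix^j$,
where $0\leq i\leq n$ and $0\leq j\leq a$. Place $z_ix^j$ in degree
$\gamma_x^jw_i$. Since $U_\alpha$ has type $[\alpha]$, this makes $X$ a
$\Gamma$-graded module. Since $u$ has type $1$, the graded space $H(X)$ is
the homology of $d_0$. Now $d_0$ sends $z_nx^j\in K_\tau$ to
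$z_0x^{j+1}\in K_\sigma$. Hence $H(X)$ has dimension $2$, with
$H_\sigma(X)$ in degree $1$ and $H_\tau(X)$ in degree
$\gamma_x^a[C]=\omega[C]$.

We regard $X$ as a representation of the covering quiver. Its vertices
are the morphisms $h$ in $\Gamma$ with the same starting point as $C$, its
arrows go from $h$ to $h[\alpha]$, and it carries the lifted relations.
As for $A$, the projective representations are injective, and by
\cite{BR} the other finite-dimensional indecomposable representations are
string and band modules. By Lemma \ref{homology}, $X$ has exactly one
string summand, and its ends lie in the two degrees found above. This
gives a string $C'$ for $A$ with $\sigma(C')=\sigma$ and
$[C']=\omega[C]$. Then $C'=C$ by Lemma \ref{normalform}, although
$\deg(C')=\deg(C)+1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $M$ be the band module given by $k[\xi]/(\xi-\lambda)^r$. By the
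Auslander--Reiten formula, $\Ext^1_A(M,M)$ is dual to $\sEnd_A(M)=k$. So
$R(A,M)$ is a quotient of $k[[x]]$. The module
$k[[x]][\xi]/((\xi-\lambda)^r-x)$ gives a lift of $M$ over $k[[x]]$. Its
reduction modulo $x^2$ is the band module given by
$k[\xi]/(\xi-\lambda)^{2r}$. This is indecomposable, and so it is not the
trivial lift. Therefore $R(A,M)$ maps onto $k[[x]]$ and is isomorphic to
it.

Now let $M=M(C)$. By Lemma \ref{ends} and Proposition \ref{ring} it
remains to find $W$. In case (1) there is nothing to do.

In cases (4) and (5), the monomial $x^j$ has weight $\omega$ if and only
if $j=a(C\sigma)$. In case (5), $y^j$ has weight $\omega$ if and only if
$j=a(C^{-1}\tau)$. By Lemma \ref{occurs}, and by the same argument with
the two ends interchanged, these monomials occur in $W$ whenever the
exponents are finite. Rescaling $x$ and $y$ gives the stated rings.

In cases (2) and (3), note that $f\alpha=\alpha$ implies
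$g\alpha\neq\alpha$, and hence $L_\alpha\geq2$. So the weights of $x$ and
$y$ have degree at most $1/2$. It follows that $W=0$, unless we are in
case (3) and $L_\sigma=L_\tau=2$. Then $\sigma$ and $g\sigma$ are loops, so
$Q$ has only one vertex and $A\simeq k[x,y]/(x^2,y^2)$. Here
$\sigma\neq\tau$ means that $M$ has odd dimension. It is well known that
the indecomposable modules of odd dimension over this algebra are the
$\Omega^ik$ with $i\in\mathbb{Z}$. Thus
$R(A,M)\simeq R(A,k)\simeq A$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
By symmetry it suffices to consider $a=a(C\sigma)$. Assume
$1<a<\infty$. The degree modulo $\mathbb{Z}$ is well defined on $\Pi$. So
$C\sigma$ is a non-trivial element of finite order in $\Pi$. Let
$q_1,\dots,q_l$ be the pieces of its reduced path.

Suppose that $l\geq2$, and let $\alpha$ be the first arrow of $q_l$. Some
power of $q_1\cdots q_l$ is not reduced, so $q_lq_1$ is a $g$-path of the
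form $p_\alpha q$. If $q$ had positive length, then all powers of the
conjugate $q_2\cdots q_{l-1}q$ would be reduced. Hence $q_lq_1=p_\alpha$,
and $C\sigma$ is conjugate to $q_2\cdots q_{l-1}$. Repeating this, we find
that $l$ is odd and that $C\sigma$ is conjugate to the middle piece. The
square of this piece must be a $g$-path. So, if $\beta$ is its first
arrow, its length is $jn_\beta$ with $0<j<m_\beta$. Comparing degrees
gives $1/a=j/m_\beta$. We have to show that $j=1$.

Suppose that $j\geq2$. Then also $m_\beta-j\geq2$. Passing from the
reduced path of $C\sigma$ to $r(C)$ changes nothing, or appends a piece,
or deletes a final arrow $\sigma$. By Lemma \ref{normalform}, one of
$C$ and $C^{-1}$ therefore has the form $DqF$, where $q$ is a maximal
direct subword in the $g$-orbit of $\beta$. Here $q$ has length
$jn_\beta$ or $(m_\beta-j)n_\beta$, or else $C=q$ has length
$jn_\beta-1$. Write $q=BE=EB'$, where $B$ and $B'$ have length $n_\beta$.
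In each case $DEF$ and $DBEB'F$ are strings. Lemma \ref{overlap} gives an
exact sequence
\[
0\to M\to M(DEF)\oplus M(DBEB'F)\to M\to0 .
\]
It does not split, since $M(DEF)$ is smaller than $M$. But the homology
of the middle term has dimension $4$. This contradicts Lemma
\ref{tangent}, so $a=m_\beta$. The last statement holds because cases
(2), (3) and (5) require an $f$-orbit with at most two elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
The algebras
\[
k[x,y,z]/(x,y,z)^2\qquad\text{and}\qquad k[x,y]/(x^2,xy^2,y^3)
\]
are wild, see \cite{D} and \cite{Ri}. We first show that neither of them
is a quotient of $R=R(A,M)$. The argument is the usual comparison of
iterated self-extensions from noncommutative deformation theory.

Suppose that one of them, say $B$, is a quotient. The versal lift gives
an exact functor $\Phi$ from $B$-modules to $A$-modules with
$\Phi(k)=M$, and $\Ext^1_B(k,k)\to\Ext^1_A(M,M)$ is injective. Write
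$[-,-]$ for $\Hom_A$ under the first hypothesis on $M$, and for the stable
Hom under the second. On modules in the image of $\Phi$, the long exact
sequences for $\Hom_A$ and $\Ext^1_A$ remain exact with $[-,-]$ in place
of $\Hom_A$, except for the injectivity of the first map. In the stable
case, this uses $\Ext^1_A(M,A)=0$ for the first variable. By the four
lemma and induction on $\dim X+\dim Y$, the map
$\Hom_B(X,Y)\to[\Phi X,\Phi Y]$ is surjective and the map
$\Ext^1_B(X,Y)\to\Ext^1_A(\Phi X,\Phi Y)$ is injective.

Let $X$ and $Y$ be indecomposable and not projective. Then
$\Ext^1_A(\Phi X,M)\neq0$, so $[\Phi X,\Phi X]$ is a non-zero quotient of
the local algebra $\End_B(X)$. Thus $\Phi X$ is the direct sum of an
indecomposable module and a projective module, possibly $0$. If
$\Phi X\simeq\Phi Y$, then some composition $X\to Y\to X$ is not
nilpotent, and so $X\simeq Y$. Since $B$ is wild, we obtain a family of
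pairwise non-isomorphic $A$-modules of this form, parametrized by an open
subset of the affine plane. As $A$ is tame, the modules of this form in a
given dimension lie in finitely many one-parameter families. Each of
those accounts for a constructible subset of the plane of dimension at
most $1$, a contradiction.

It follows that $R$ has embedding dimension at most $2$. If it is less
than $2$, then $R$ is in the list. So let $R=k[[x,y]]/I$ with
$I\subseteq\m^2$, and let $V$ be the image of $I$ in $\m^2/\m^3$. Assume
first that all elements of $V$ are squares of linear forms. If
$\dim V\leq1$, then $R$ maps onto the second algebra above. So in suitable
coordinates $V$ is spanned by $x^2$ and $y^2$, and $I=(x^2,y^2)$ by
Nakayama's lemma. Otherwise, $V$ contains a product of two independent
linear forms. By Hensel's lemma we may then choose coordinates with
$xy\in I$. Let $(x^a)$ and $(y^b)$ be the images of $I$ in $k[[x]]$ and
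$k[[y]]$. Then
\[
(xy,x^{a+1},y^{b+1})\subseteq I\subseteq(xy,x^a,y^b),
\]
and after rescaling $I$ is $(xy,x^a,y^b)$ or $(xy,x^a+y^b)$.

Each artinian ring $B$ in the list is special biserial, hence tame, and
$R(B,k)\simeq B$. The remaining rings are $k[[x,y]]/(xy,x^a)$ with
$1\leq a\leq\infty$. They occur in Examples 1 and 2 below.
\end{proof}

\section{Examples and remarks}\label{examples}

\paragraph{\bf Example 1}
Let $Q$ have arrows $\alpha_1,\beta_1:1\to2$ and $\alpha_2,\beta_2:2\to1$.
Let $g=(\alpha_1\,\alpha_2)(\beta_1\,\beta_2)$, so that
$f=(\alpha_1\,\beta_2)(\alpha_2\,\beta_1)$, and let $m_{\alpha_1}=m$. The
module $M=M(\alpha_1)$ has endomorphism algebra $k$, with
$\sigma=\alpha_2$ and $\tau=\beta_1$. This is case (5). We have
$a(\alpha_1\alpha_2)=m$, and $\alpha_1^{-1}\beta_1$ has infinite order in
$\Pi$. Hence
\[
R(A,M)\simeq k[[x,y]]/(xy,x^m).
\]
For $m\geq2$ this ring has dimension $1$ and depth $0$. So it is not
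Cohen--Macaulay, and in particular it is not a complete intersection.

\vspace{0.4cm}

\paragraph{\bf Example 2}
Let $B$ be the gentle algebra with arrows $\alpha:1\to2$, $\beta:2\to1$,
$\gamma:3\to1$, $\eta:3\to2$ and relations $\alpha\beta=\beta\alpha=0$.
Let $M=M(\gamma^{-1}\eta)$. In any lift we can normalize $\gamma$ and
$\eta$ to $1$, and then $\alpha$ and $\beta$ are arbitrary elements of
$\m$ with product $0$. Thus $R(B,M)\simeq k[[x,y]]/(xy)$. The trivial
extension $A$ of $B$ is a Brauer graph algebra \cite{Sch}, and $R(A,M)$
maps onto $R(B,M)$. By Theorem \ref{main} the two rings are isomorphic.
So both exponents in case (5) can be infinite.

\vspace{0.4cm}

\paragraph{\bf Example 3}
Let $Q$ have arrows $\beta:1\to2$ and $\gamma:2\to1$, a loop $\alpha$ at
$1$ and a loop $\eta$ at $2$. Let $f$ fix the loops and interchange
$\beta$ and $\gamma$. For $M=M(\beta)$ we have $\sigma=\alpha$ and
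$\tau=\eta$. So $R(A,M)\simeq k[[x,y]]/(x^2,y^2)$ for every multiplicity.

\vspace{0.4cm}

\paragraph{\bf Remark}
Theorem \ref{tame} applies to all tame selfinjective algebras. These
include the selfinjective special biserial algebras which are not
symmetric, and the algebras of semidihedral and quaternion type. For
these we have not determined which ring belongs to which module. In the
non-symmetric case the defect takes values in homomorphisms from $M$ to a
Nakayama twist of $M$, so the proof of Proposition \ref{equation} does not
carry over.

\end{document}
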